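# A short proof of sequential minimality for modified mixed Tsirelson spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kutzarova, Manoussakis and Pelczar-Barwacz proved that a regular modified mixed Tsirelson space $T_M[(\mathcal S_n,\theta_n)_n]$ is sequentially minimal if $\theta_n/\theta^n$ is non-increasing, where $\theta=\lim\theta_n^{1/n}$. We give a short self-contained proof that uses no averaging trees, Tsirelson averages or auxiliary Banach spaces. It gives an explicit constant, works under a weaker hypothesis, and also yields their theorem on arbitrary distortion.

## 1. Introduction

The Schreier family $\mathcal S_0$ consists of $\emptyset$ and the singletons of $\mathbb N$. The family $\mathcal S_{n+1}$ consists of $\emptyset$ and the unions $F_1\cup\dots\cup F_d$ with $F_l\in\mathcal S_n$ and $d\le F_1<\dots<F_d$. These families increase with $n$, and they are closed under taking subsets and under moving elements to the right. A family of pairwise disjoint nonempty finite sets is *$n$-allowable* if the set of their minima belongs to $\mathcal S_n$. Shrinking the sets preserves allowability.

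Let $(\theta_n)_{n\ge1}\subset(0,1)$ be *regular*, meaning that $\theta_n\searrow0$ and $\theta_{m+n}\ge\theta_m\theta_n$. Let $K$ be the smallest set of functionals on $c_{00}$ that contains all $\pm e_i^*$, and contains $\theta_m(f_1+\dots+f_r)$ whenever $f_1,\dots,f_r\in K$ have $m$-allowable supports, $m\ge1$. The space $X=T_M[(\mathcal S_n,\theta_n)_n]$ is the completion of $c_{00}$ under $\|x\|=\sup_{f\in K}f(x)$. Its unit vector basis is normalized and 1-unconditional, and nonzero restrictions of members of $K$ belong to $K$. Put
$$
\theta=\lim_n\theta_n^{1/n}=\sup_n\theta_n^{1/n},\qquad \theta_0=1,\qquad c_n=\theta_n/\theta^n .
$$
Thus $c_n\le c_0=1$ and $c_n^{1/n}\to1$.

**Theorem 1.** *Suppose that $(c_n)$ is non-increasing. Then every block subspace of $X$ contains a block sequence $(x_n)$ such that every block subspace of $X$ contains a block sequence that is $24/(\theta_1\theta^2)$-equivalent to a subsequence of $(x_n)$. In particular, $X$ is sequentially minimal.*

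**Theorem 2.** *If $c_n\searrow0$, then $X$ is arbitrarily distortable.*

### Previous work

Sequential minimality was introduced by Ferenczi and Rosendal [FR]. For the non-modified spaces, in which disjoint sets are replaced by successive ones, the analogue of Theorem 1 is due to Manoussakis and Pelczar [MP], and that of Theorem 2 to Androulakis and Odell [AO]. Partly modified spaces with $\theta=1$ were treated in [KLMT].

Apart from the constant, Theorems 1 and 2 are due to Kutzarova, Manoussakis and Pelczar-Barwacz [KMP, Theorems 2.20 and 2.19]. Theirs is the only proof of Theorem 1 that I know of. To control disjoint splittings, it proceeds as follows.

- It rebuilds restrictions of dyadic averaging trees as new averaging trees (Lemma 2.8).
- It proves upper and lower estimates by the Tsirelson space $T[\mathcal S_1,\theta]$ (Lemmas 2.10 and 2.14).
- It compares two sequences of "Tsirelson averages" with identical coefficient trees, using an auxiliary modified space (Lemmas 1.7 and 2.21).

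The independent results of [KMP] on strictly singular operators are not considered here.

### What is new

Our proof needs none of those three steps. There is a natural scale of norms $\|\cdot\|_j$ on $X$, and the hypothesis on $(c_n)$ makes it increasing up to a small error. For a suitable ordinary average $x$, this bounds $\sum_l\|E_lx\|_{j_l}$ for disjoint sets $E_l$, *even when the indices $j_l$ differ*. A norming functional may cut such a vector into many interlaced pieces, but up to a constant only the largest weight of a piece then matters. We can therefore put the whole of another vector in the place of that one piece, and the internal structures of the two vectors need not match.

The other ingredients are familiar. Special convex combinations come from [AD]. Vectors for which each $\|x\|_j$ is controlled separately occur in [MP] and [KMP], following [AO]. Steps 2 and 3 of Proposition 3 adapt standard arguments from [ADKM, Lemmas 1.11 and 1.13] and [ADM]. Pruning and modifying the tree of a functional is standard [AD, KLMT], and a largest-weight selection occurs inside the proof of [KMP, Lemma 2.10].

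## 2. Preliminaries

We use two classical combinatorial facts [ADKM, Lemma 1.2 and Proposition 1.8]. Their short proofs are included in the appendix.

**Fact A.** *If $F_1,\dots,F_d\in\mathcal S_n$ are disjoint subsets of $[d,\infty)$, then their union belongs to $\mathcal S_{n+1}$.*

**Fact B.** *Let $n\ge1$, $\varepsilon>0$, and let $L\subset\mathbb N$ be infinite. There is a probability measure $\mu$ on $L$, with support in $\mathcal S_n$, such that $\mu(F)\le\varepsilon$ for all $F\in\mathcal S_{n-1}$.*

### A scale of norms

Write $Ex$ for the restriction of $x$ to $E$. For a 1-unconditional norm $\rho$ on $c_{00}$, define another such norm by
$$
\Phi\rho(x)=\max\Big\{\sum_{l=1}^d\rho(E_lx):\ d\ge1,\ E_1,\dots,E_d\subset[d,\infty)\text{ disjoint}\Big\}.
$$
The operation $\Phi$ is order preserving, positively homogeneous and subadditive.

By induction, $\Phi^n\rho(x)$ is the maximum of $\sum_{E\in\mathcal E}\rho(Ex)$ over $n$-allowable families $\mathcal E$. Indeed, by the definition of $\mathcal S_{n+1}$, an $(n+1)$-allowable family splits into $n$-allowable families lying in $d$ disjoint subsets of $[d,\infty)$, for some $d$. Fact A gives the converse.

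For $n\ge0$ put
$$
\|\cdot\|_n=(\theta\Phi)^n\|\cdot\|,\qquad s_n=\Phi^n\|\cdot\|_\infty .
$$
Thus $\|x\|_0=\|x\|$, and $s_n(x)=\max_{F\in\mathcal S_n}\sum_{i\in F}|x(i)|$ is the Schreier norm. We have
$$
\|x\|_{m+n}=\theta^m\max\Big\{\sum_{E\in\mathcal E}\|Ex\|_n:\ \mathcal E\text{ is $m$-allowable}\Big\}, \tag{1}
$$
and the usual implicit equation for the norm of $X$ reads
$$
\|x\|=\max\Big\{\|x\|_\infty,\ \sup_{n\ge1}c_n\|x\|_n\Big\}. \tag{2}
$$

### Averages

Let $(z_i)$ be a block sequence and $m_i=\min\operatorname{supp}z_i$. An *$(n,\varepsilon)$-average* of $(z_i)$ is a vector $\sum a_iz_i$ with $a_i=\mu(\{m_i\})$, where $\mu$ is as in Fact B for $L=\{m_1,m_2,\dots\}$. By (1),
$$
\Big\|\sum a_iz_i\Big\|_{n+j}\ge\theta^n\sum a_i\|z_i\|_j\qquad(j\ge0). \tag{3}
$$
For $F\in\mathcal S_{n-1}$, let $G(F)=\{i:F\cap[m_i,m_{i+1})\ne\emptyset\}$. Then
$$
\sum_{i\in G(F)}a_i\le2\varepsilon. \tag{4}
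$$
To see this, remove the first point of $\{m_i:i\in G(F)\}$. What remains is obtained by moving a subset of $F$ to the right, so it belongs to $\mathcal S_{n-1}$. The removed singleton also belongs to $\mathcal S_{n-1}$.

## 3. Flat vectors exist in every block subspace

Put $C=6/(\theta_1\theta^2)$.

**Definition.** A vector $x\in c_{00}$ is *$N$-flat* if it is supported in $[N,\infty)$ and

- **(F1)** $\|x\|_j\ge1$ for $0\le j\le N$;
- **(F2)** $\sum_{l=1}^d\|E_lx\|_{j_l}\le C$ whenever $d\le N$, the sets $E_1,\dots,E_d$ are disjoint, and $0\le j_l\le N$ for all $l$.

An $N$-flat vector is $N'$-flat for every $N'\le N$.

**Proposition 3.** *If $(c_n)$ is non-increasing, then every block subspace $Y$ contains an $N$-flat vector for every $N\ge1$.*

*Proof.* Passing to a tail, assume that $Y$ is supported in $[N,\infty)$. Put
$$
M=N+2,\qquad \delta=\frac{\theta^M}{6(N^2+1)},\qquad \varepsilon=\frac{\delta\,\theta_{N+1}}2 .
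$$

**Step 1: the scale is almost increasing.** For $n\ge1$, the hypothesis and (2) give
$$
c_n\|\cdot\|_n\le\theta\Phi\big(c_{n-1}\|\cdot\|_{n-1}\big)\le\theta\Phi\|\cdot\|=\|\cdot\|_1 .
$$
Hence $\|\cdot\|_0\le\|\cdot\|_1+s_0$, again by (2). Applying $(\theta\Phi)^j$ gives $\|\cdot\|_j\le\|\cdot\|_{j+1}+s_j$. Therefore
$$
\|\cdot\|_j\le\|\cdot\|_l+Ns_N\qquad(0\le j\le l\le N). \tag{5}
$$

**Step 2: a large average.** We claim that some $(M,\varepsilon)$-average $x=\sum a_iz_i$ of a normalized block sequence in $Y$ satisfies
$$
\|x\|\ge\theta^M/2. \tag{6}
$$
Suppose not. We show that for every $r\ge0$ there is a normalized block sequence $(z_i)$ in $Y$ with $\|z_i\|_{rM}\ge2^r$ for all $i$. This is trivial for $r=0$. Given such a sequence for $r$, (3) shows that each of its $(M,\varepsilon)$-averages $x$ satisfies
$$
\|x\|_{(r+1)M}\ge2^r\theta^M\ge2^{r+1}\|x\|.
$$
Normalizing successive averages gives a sequence for $r+1$. Now (2) yields $c_{rM}\le2^{-r}$ for all $r$, which contradicts $c_n^{1/n}\to1$.

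**Step 3: a multiple of this average is flat.** Let $\mathcal E$ be $(N+1)$-allowable, with set of minima $F$. For every $i$ we have $\sum_{E\in\mathcal E}\|Ez_i\|\le1/\theta_{N+1}$. By (4), the indices $i\in G(F)$ therefore contribute at most $\delta$ to $\sum_ia_i\sum_{E\in\mathcal E}\|Ez_i\|$.

If $i\notin G(F)$, then every $E\in\mathcal E$ that meets $\operatorname{supp}z_i$ has $\min E<m_i$. There are fewer than $m_i$ such sets, so their traces on $\operatorname{supp}z_i$ are 1-allowable, and $\sum_{E\in\mathcal E}\|Ez_i\|\le1/\theta_1$. If $\mathcal E$ consists of singletons, there are no such sets. It follows that
$$
\|x\|_{N+1}\le\theta^{N+1}(\theta_1^{-1}+\delta),\qquad s_N(x)\le\delta. \tag{7}
$$

By (5), (6) and (7), for $j\le N$ we have
$$
\|x\|_j\ge\|x\|-N\delta\ge\theta^M/3.
$$
Let $E_l$ and $j_l$ be as in (F2). Since $x$ is supported in $[N,\infty)$, we get from (5), (1) and (7) that
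$$
\sum_l\|E_lx\|_{j_l}\le\sum_l\|E_lx\|_N+N^2\delta\le\theta^{-1}\|x\|_{N+1}+N^2\delta\le2\theta^N/\theta_1 .
$$
Thus $3\theta^{-M}x$ is $N$-flat. ∎

## 4. Sequences of flat vectors are equivalent

For $p\ge1$, let $h(p)$ be the least $n$ with $\theta_n\le4^{-p}$, and put $N(p)=2p^2h(p)$. Given integers $1\le p_0<p_1<\cdots$, call a sequence $(x_k)_{k\ge1}$ *adapted* to $(p_k)$ if each $x_k$ is $N(p_{k-1})$-flat and supported in $I_k=(p_{k-1},p_k]$.

**Proposition 4.** *Any two sequences $(x_k)$ and $(y_k)$ adapted to the same $(p_k)$ are $4C$-equivalent.*

*Proof.* Let $x=\sum a_kx_k\ne0$ and $y=\sum a_ky_k$ be finite sums. By symmetry it suffices to show that $\|x\|\le4C\|y\|$.

Choose $f\in K$ with $f(x)\ge\frac56\|x\|$. Delete its coordinates outside $\operatorname{supp}x$ and those with $|f(e_i)|\le4^{-i}$. This costs at most $\frac13\|x\|_\infty$. We obtain $f\in K$, supported in $\operatorname{supp}x$, with
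$$
f(x)\ge\tfrac12\|x\|,\qquad |f(e_i)|>4^{-i}\quad(i\in\operatorname{supp}f). \tag{8}
$$

**Step 1: the tree of $f$.** Fix a construction of $f$ from the functionals $\pm e_i^*$, and consider an operation $g=\theta_m(g_1+\dots+g_r)$ in it. By the recursive definition of $\mathcal S_m$, one can pass from $\operatorname{supp}g$ to the sets $\operatorname{supp}g_l$ in exactly $m$ rounds. In each round, every current set $E$ is partitioned into at most $\min E$ nonempty pieces, possibly just one.

Doing this for every operation gives a finite rooted tree whose nodes $\alpha$ carry sets $E_\alpha$. The root carries $\operatorname{supp}f$ and the leaves carry singletons. A non-leaf $\alpha$ has at most $\min E_\alpha$ children, and their sets partition $E_\alpha$.

Give each node a *weight* $t_\alpha$ and an *index* $n_\alpha$ as follows. The root gets $(t,n)=(1,0)$. If the node of $g$ above has the pair $(t,0)$, then the nodes created in round $j$ get
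$$
(t\,c_m\theta^j,\ m-j),\qquad 1\le j\le m.
$$
Thus the nodes of the $g_l$ get $(t\theta_m,0)$, and the leaf $\{i\}$ gets $(|f(e_i)|,0)$. Siblings have the same pair.

Put $\rho_\alpha=t_\alpha\|\cdot\|_{n_\alpha}$. Then
$$
\Phi\rho_\gamma\le\rho_\alpha\qquad\text{whenever $\gamma$ is a child of $\alpha$}. \tag{9}
$$
In round 1 this is the inequality $c_m\|\cdot\|_m\le\|\cdot\|$, and in later rounds it is an equality. By induction from the leaves, (9) gives
$$
|f(E_\alpha z)|\le\rho_\alpha(E_\alpha z)\qquad(z\in c_{00}). \tag{10}
$$

Suppose the leaf $\{i\}$ has depth $D$, the root having depth 0. The orders $m$ of the operations along its branch add up to $D$, so $|f(e_i)|\le\theta_D$ by regularity. By (8), $D<h(i)$. Hence *the branch from the root to $\{i\}$ has at most $h(i)$ nodes, all of index at most $h(i)$.*

**Step 2: one node for each block.** Let $B_k$ be the set of nodes $\beta$ such that $\min E_\beta\in I_k$ and no proper ancestor of $\beta$ has this property. The sets $E_\beta$, $\beta\in B_k$, are disjoint and cover $I_k\cap\operatorname{supp}f$. Writing $p=p_{k-1}$, we claim that
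$$
|B_k|\le p^2h(p),\qquad n_\beta\le h(p)\quad(\beta\in B_k).
$$
This is clear if $B_k$ consists of the root. Otherwise, the parent $\alpha$ of any $\beta\in B_k$ has $\min E_\alpha\le p$, so it lies on the branch to a leaf $\{i\}$ with $i\le p$. There are at most $ph(p)$ such parents, and each has at most $p$ children. One child of $\alpha$ lies on that same branch, so all its children have index at most $h(p)$. This proves the claim.

Let $J=\{k:B_k\ne\emptyset\}$, and note that $f(x_k)=0$ for $k\notin J$. For $k\in J$, choose $\beta_k\in B_k$ of largest weight, and call this weight $\tau_k$. The nodes $\beta_k$ are distinct because the intervals $I_k$ are disjoint. By (10), the claim and (F2),
$$
|f(x_k)|\le\sum_{\beta\in B_k}t_\beta\|E_\beta x_k\|_{n_\beta}\le C\tau_k .
$$
Together with (8), this gives
$$
\|x\|\le2C\sum_{k\in J}|a_k|\tau_k. \tag{11}
$$
The claim and (F1) also give
$$
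\rho_{\beta_k}(y_k)\ge\tau_k. \tag{12}
$$

**Step 3: place $y_k$ at $\beta_k$.** For a node $\alpha$, let $A_\alpha$ be the set of $k\in J$ for which $\beta_k$ is a proper descendant of $\alpha$. Put $w_\alpha=\sum_{k\in A_\alpha}a_ky_k$. We prove by induction from the leaves that
$$
\rho_\alpha(w_\alpha)\ge\sum_{k\in A_\alpha}|a_k|\tau_k. \tag{13}
$$
For a leaf both sides vanish. Suppose $\alpha$ has $d\ge1$ children, and let $\sigma$ be their common norm. Let $A'$ be the set of $k$ for which $\beta_k$ is one of these children. Then
$$
w_\alpha=\sum_{\gamma\text{ child of }\alpha}w_\gamma+\sum_{k\in A'}a_ky_k
$$
is a sum of at most $2d$ disjointly supported vectors.

If $k\in A_\alpha$, then $d\le\min E_\alpha\le p_{k-1}$ by the definition of $B_k$. Since $N(p_{k-1})\ge2p_{k-1}$, all these vectors are supported in $[2d,\infty)$. Hence (9) gives
$$
\rho_\alpha(w_\alpha)\ge\Phi\sigma(w_\alpha)\ge\sum_\gamma\sigma(w_\gamma)+\sum_{k\in A'}|a_k|\sigma(y_k).
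$$
The induction hypothesis and (12) now yield (13).

At the root, the left side of (13) is at most $\|y\|$. The right side includes every $k\in J$, except possibly one for which $\beta_k$ is the root itself. For that $k$, (12) gives $|a_k|\tau_k\le\|a_ky_k\|\le\|y\|$. Thus $\sum_{k\in J}|a_k|\tau_k\le2\|y\|$, and (11) completes the proof. ∎

### Proof of Theorem 1

Let $Y$ be a block subspace. Applying Proposition 3 to its tails, choose a block sequence $(x_n)$ in $Y$ such that $x_n$ is $n$-flat.

Now let $Z$ be any block subspace, and put $p_0=1$ and $n_0=0$. Given $p_{k-1}$ and $n_{k-1}$, choose $n_k>\max\{n_{k-1},N(p_{k-1})\}$ and an $N(p_{k-1})$-flat vector $y_k\in Z$. Then choose $p_k$ beyond the supports of $x_{n_k}$ and $y_k$.

Both $(x_{n_k})$ and $(y_k)$ are adapted to $(p_k)$. By Proposition 4 they are $4C$-equivalent, and $4C=24/(\theta_1\theta^2)$. ∎

## 5. Two by-products

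### Proof of Theorem 2

Fix $n\ge1$. The norm $\|\cdot\|_n$ is equivalent to $\|\cdot\|$, because $\theta^n\|\cdot\|\le\|\cdot\|_n\le c_n^{-1}\|\cdot\|$. Let $Y$ be a block subspace. An $n$-flat vector $u\in Y$ satisfies $\|u\|_n/\|u\|\le C$.

Next take an adapted sequence $(x_k)$ in $Y$ and an $(n,\varepsilon)$-average $x=\sum a_kx_k$, with $\varepsilon=\theta_n/(2n)$. By (3) and (F1), $\|x\|_n\ge\theta^n$.

Construct $f$, its tree and the nodes $\beta_k$ for this $x$ as in Proposition 4. Since $c_m\theta^j\le\theta_j$ for $j\le m$, regularity shows that a node of depth $D$ has weight at most $\theta_D$. Thus $\tau_k\le\theta_n$ whenever $\beta_k$ has depth at least $n$.

By Fact A and induction, the minima of the sets at depth $D$ form a set $F_D\in\mathcal S_D$. If $\beta_k$ has depth $D$, then $k\in G(F_D)$, because $\min E_{\beta_k}\in\operatorname{supp}x_k$. Applying (4) for $D=0,\dots,n-1$, we get from (11) that
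$$
\|x\|\le2C(\theta_n+2n\varepsilon)=4C\theta_n .
$$
Hence $\|x\|_n/\|x\|\ge1/(4Cc_n)$.

So every block subspace contains two unit vectors whose $\|\cdot\|_n$-norms have ratio at least $1/(4C^2c_n)$, which tends to infinity with $n$. The usual perturbation argument passes from block subspaces to all infinite-dimensional subspaces. ∎

### A weaker hypothesis

*Theorem 1 remains true, with its constant multiplied by $\kappa^2$, if we assume only that $c_m\le\kappa c_n$ for all $m\ge n\ge0$, for some $\kappa\ge1$.*

In the proof of Theorem 1, monotonicity was used only to obtain (5). Under the weaker hypothesis we have
$$
\|\cdot\|\le\kappa\|\cdot\|_r+s_r\qquad(r\ge0).
$$
To prove this, use induction on $r$ and bound each term of (2). For $n\ge r$,
$$
c_n\|\cdot\|_n\le\kappa(\theta\Phi)^r\big(c_{n-r}\|\cdot\|_{n-r}\big)\le\kappa\|\cdot\|_r .
$$
For $1\le n<r$, apply $(\theta\Phi)^n$ to the inequality for $r-n$ and use $c_n\le1$. Finally, $\|\cdot\|_\infty\le s_r$.

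Applying $(\theta\Phi)^j$ now gives $\|\cdot\|_j\le\kappa\|\cdot\|_l+s_N$ for $j\le l\le N$. With this in place of (5), Step 3 of Proposition 3 shows that $3\kappa\theta^{-M}x$ is $N$-flat with $\kappa^2C$ in place of $C$. Section 4 is otherwise unchanged.

## Appendix: the two facts on Schreier families

**Proof of Fact A.** For an infinite set $L$, define partitions $\mathcal P_n$ of $L$ into successive members of $\mathcal S_n$. The partition $\mathcal P_0$ consists of singletons. To form $\mathcal P_{n+1}$, merge consecutive members of $\mathcal P_n$ from left to right, using exactly $q$ of them for a new set with minimum $q$.

We claim that an initial segment $F$ of $L$ that is a union of $d$ members of $\mathcal S_n$ is covered by the first $d$ members of $\mathcal P_n$. Fact A follows by taking $F=\bigcup F_l$ and $L=F\cup(\max F,\infty)$.

The claim is clear for $n=0$. Assume it for $n$, and let $F=F_1\cup\dots\cup F_d$, where the $F_l\in\mathcal S_{n+1}$ are nonempty with minima $q_1\le\dots\le q_d$. Put $q_{d+1}=\max F+1$, and let $G_1<G_2<\cdots$ be the members of $\mathcal P_{n+1}$. We have $\min G_1=q_1$.

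Suppose that $i\le d$ and $\min G_l\ge q_l$ for all $l\le i$. The initial segment $L\cap[1,q_{i+1})$ lies in $F_1\cup\dots\cup F_i$, so it is a union of at most $q_1+\dots+q_i$ members of $\mathcal S_n$. By the claim for $n$, it lies in $G_1\cup\dots\cup G_i$. Hence $\min G_{i+1}\ge q_{i+1}$. At $i=d$ this proves the claim for $n+1$. ∎

**Proof of Fact B.** Fix an integer $d\ge2/\varepsilon$. For $n=1$, take the uniform measure on $d$ points of $L\cap[d,\infty)$.

To pass from $n$ to $n+1$, choose measures $\mu_1,\dots,\mu_d$ for $n$, with successive supports in $L\cap[d,\infty)$. Write $q_l=\max\operatorname{supp}\mu_l$, and for $l\ge2$ choose $\mu_l$ with error $\varepsilon/(2q_{l-1})$. Then $\mu=\frac1d\sum\mu_l$ has support in $\mathcal S_{n+1}$.

Let $F\in\mathcal S_n$ have positive measure, and let $i$ be least with $\mu_i(F)>0$. Then $F$ is a union of at most $\min F\le q_i$ members of $\mathcal S_{n-1}$. Hence $\mu_l(F)\le\varepsilon/2$ for $l>i$, and $\mu(F)\le1/d+\varepsilon/2\le\varepsilon$. ∎

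## References

Numbered results of [ADKM] and [KMP] refer to the arXiv versions.

- **[AD]** S. A. Argyros and I. Deliyanni, *Examples of asymptotic $\ell_1$ Banach spaces*, Trans. Amer. Math. Soc. 349 (1997), 973–995.
- **[ADKM]** S. A. Argyros, I. Deliyanni, D. N. Kutzarova and A. Manoussakis, *Modified mixed Tsirelson spaces*, J. Funct. Anal. 159 (1998), 43–109; arXiv:math/9704215.
- **[ADM]** S. A. Argyros, I. Deliyanni and A. Manoussakis, *Distortion and spreading models in modified mixed Tsirelson spaces*, Studia Math. 157 (2003), 199–236.
- **[AO]** G. Androulakis and E. Odell, *Distorting mixed Tsirelson spaces*, Israel J. Math. 109 (1999), 125–149.
- **[FR]** V. Ferenczi and C. Rosendal, *Banach spaces without minimal subspaces*, J. Funct. Anal. 257 (2009), 149–193.
- **[KLMT]** D. Kutzarova, D. H. Leung, A. Manoussakis and W.-K. Tang, *Minimality properties of Tsirelson type spaces*, Studia Math. 187 (2008), 233–263.
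- **[KMP]** D. Kutzarova, A. Manoussakis and A. Pelczar-Barwacz, *Isomorphisms and strictly singular operators in mixed Tsirelson spaces*, J. Math. Anal. Appl. 388 (2012), 1040–1060; arXiv:1107.2810.
- **[MP]** A. Manoussakis and A. M. Pelczar, *Quasiminimality in mixed Tsirelson spaces*, arXiv:0812.4711.
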